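# Continuous quadrature and the classification of bounded Borel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechris and Louveau arranged the bounded Baire class 1 functions in a transfinite chain of Banach algebras, and Elekes, Kiss and Vidnyánszky found such chains in the higher Baire classes. We determine all classes of this kind. On a Polish space, every uniformly closed linear space of bounded Borel functions that is invariant under Feller kernels is an algebra, and these spaces are well-ordered by inclusion. On a zero-dimensional space, invariance under continuous substitutions suffices. The main ingredient is a quadrature theorem for arbitrary bounded Borel functions. The integrals of such a function against a weakly continuous family of probability measures, with a zero-dimensional parameter space, are uniformly approximated by averages of its values at finitely many points that depend continuously on the parameter.

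## 1. Introduction

An ordinal rank on Borel functions is useful when the functions below a given rank form a class with good closure properties. The model example is due to Kechris and Louveau [KL]. On a compact metric space, their three ranks determine the same Banach algebras $\mathscr B_1^\lambda$, $1\le\lambda<\omega_1$, of bounded Baire class 1 functions.

Elekes, Kiss and Vidnyánszky [EKV] constructed classes $\mathscr B_\xi^\lambda$ for every Baire class $\xi$ and every Polish space. Kiss [Ki] recovered these classes from alternating sums and from pseudouniform limits. The agreement of such different constructions raises the question of which well-behaved classes of Borel functions exist at all. There is a uniqueness theorem in [EKV], but it prescribes the rank of characteristic functions in advance. Day, Downey and Westrick [DDW] and Kihara [Kh] related the ranks to reducibilities and Wadge degrees. Their reductions may test the value of a function against a threshold, so they do not tell us what can be obtained by linear or convex operations.

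Our main result (Theorem 3.1) is the following. Let $f$ be a bounded Borel function on a Polish space $X$ and let $\varepsilon>0$. There is an $n$ such that, for every weakly continuous family $(\mu_z)_{z\in Z}$ of probability measures on $X$ with $Z$ zero-dimensional Polish, there are *continuous* maps $\varphi_1,\dots,\varphi_n:Z\to X$ with
$$
\sup_{z\in Z}\Big|\int f\,d\mu_z-\frac1n\sum_{i=1}^n f(\varphi_i(z))\Big|\le\varepsilon. \tag{1.1}
$$

For continuous $f$ on compact spaces, this approximation is a Krein–Milman type theorem of Morris and Phelps [MP]. For Borel $f$, the integral can have arbitrarily high Baire class as a function of $z$, and random sampling only controls one $z$ at a time. To our knowledge (1.1) is new already for Baire class 1. It replaces a randomized continuous procedure by a finite team of deterministic ones, a theme familiar from inductive inference [PS].

We then answer the classification question (Theorem 4.1). The nonzero closed linear spaces of bounded Borel functions that are invariant under Feller kernels are exactly those given by Boolean pointclasses. In particular they are algebras, and they form a single well-ordered chain. On the Cantor space, the classes of Kechris and Louveau are the only invariant spaces strictly between the continuous and the bounded Baire class 1 functions. In Baire class 2 there are invariant spaces besides the $\mathscr B_2^\lambda$.

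The proof of (1.1) is an induction based on the theorem of van Engelen, Miller and Steel [EMS] that finite Borel partitions are better-quasi-ordered. The difficulty is that $n$ must stay bounded at limit stages. We therefore prove a uniform statement about families of partitions depending on finitely many integers, and analyze a minimal family for which it fails. The argument uses Borel determinacy and gives no effective bound on $n$.

## 2. Preliminaries

Our general reference is [K]. We write $\mathcal N$ for the Baire space. For a Polish space $X$, let $B(X)$ be the bounded real Borel functions with the supremum norm, and let $P(X)$ be the probability measures with the weak topology. A (Feller) *kernel* from $Z$ to $X$ is a continuous map $\mu:Z\to P(X)$. We put $(\mu f)(z)=\int f\,d\mu_z$. Ordinals are countable unless stated otherwise.

### 2.1. Refinements and partitions

By a *space*, without qualification, we mean a zero-dimensional Polish space, possibly empty. A *$\xi$-refinement* of a space $(X,\tau)$ is a zero-dimensional Polish topology $\tau'$ with $\tau\subseteq\tau'\subseteq\boldsymbol\Sigma^0_{1+\xi}(\tau)$. We use the following standard facts.

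* Every space embeds in $\mathcal N$ as a closed set. Its nonempty closed subsets are retracts, and each of its open covers is refined by a countable clopen partition.
* Any countably many $\boldsymbol\Sigma^0_{1+\xi}$ subsets of a space are open in some $\xi$-refinement ([K, 22.18, 22.20]; see also [CMM]). Hence countably many $\xi$-refinements are contained in a single one.
* If $A\in\boldsymbol\Sigma^0_{1+\xi}(X)$, then $\{\nu:\nu(A)>c\}\in\boldsymbol\Sigma^0_{1+\xi}(P(X))$. This follows by induction on $\xi$.

Borel determinacy, applied to Wadge's game as in [LS], gives the following dichotomy.

**(D)** If $X,Y$ are nonempty spaces and $R\subseteq Y\times X$ is Borel, then either some continuous $\varphi:Y\to X$ satisfies $(y,\varphi y)\in R$ for all $y$, or some continuous $\theta:X\to Y$ satisfies $(\theta x,x)\notin R$ for all $x$.

The first lemma is a version of Milutin's lemma (cf. [Di]).

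**Lemma 2.1.** *For every nonempty Polish space $X$ there are a continuous $\Lambda:\mathcal N\to X$ and a kernel $\nu$ from $X$ to $\mathcal N$ such that $\nu(f\circ\Lambda)=f$ for all $f\in B(X)$.*

*Proof.* Fix a complete metric. For each $n$, take a locally finite partition of unity $(u_{n,i})_{i\in\omega}$ whose closed supports have diameter less than $2^{-n}$. The set of $a\in\mathcal N$ for which the supports of the $u_{n,a(n)}$ have the finite intersection property is closed. Let $\Lambda(a)$ be their common point, and extend this continuous map to $\mathcal N$ by a retraction.

The product measure $\nu_x=\prod_n\sum_i u_{n,i}(x)\delta_i$ is concentrated on $\Lambda^{-1}(x)$. It depends continuously on $x$, because its values on cylinders do. ∎

The next lemma is the analysis of ambiguous classes due to Hausdorff and, at limit levels, to Wadge [W].

**Lemma 2.2.** *Let $(Z_i)$ be a countable partition of a space $(Z,\tau)$ into $\boldsymbol\Delta^0_{1+\lambda}$ sets.*

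*(a) If $\lambda=1$, there is a continuous decreasing sequence $(F_\beta)_{\beta\le\alpha}$ of closed sets, from $Z$ to $\emptyset$, such that each $F_\beta\setminus F_{\beta+1}$ is covered by relatively open sets, each contained in some $Z_i$.*

*(b) If $\lambda$ is a limit, there are topologies $\tau=\tau_0\subseteq\tau_1\subseteq\cdots$, each a $\xi$-refinement of $\tau$ for some $\xi<\lambda$, and successively finer countable partitions $\mathcal P_n$ into $\tau_n$-clopen cells, with $\mathcal P_0=\{Z\}$, such that the tree of cells not contained in any $Z_i$ is well-founded.*

*Proof.* (a) Obtain $F_{\beta+1}$ by removing from $F_\beta$ all relatively open sets contained in some $Z_i$. By Baire's theorem, something is removed whenever $F_\beta\neq\emptyset$.

(b) Cover $Z$ by sets $B_1,B_2,\dots$ of Borel class below $\lambda$, each contained in some $Z_i$. Choose increasing topologies $\tau_n$ making $B_n$ clopen, and complete metrics $d_n$ for them. Let $\mathcal P_n$ refine both $\mathcal P_{n-1}$ and $\{B_n,B_n^c\}$, with cells of $d_j$-diameter less than $2^{-n}$ for all $j\le n$.

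Suppose the cells $C_n\in\mathcal P_n$ decrease, and pick $p_n\in C_n$. These points converge in every $\tau_j$, necessarily to the same point $p\in\bigcap_n C_n$. We have $p\in B_n$ for some $n$, and then $C_n\subseteq B_n$. ∎

### 2.2. Colourings

Fix a finite set $Q$. A *colouring* is a Borel map from a space to $Q$. We write $g\le h$ if $g=h\circ\varphi$ for a continuous $\varphi$. The *join* $\bigsqcup_i g_i$ of countably many colourings is defined on the topological sum of their domains.

A *class* is a nonempty collection of colourings closed downwards and under joins. Membership in a class is thus a local property. An example is $[g]=\{h:h\le g\}$.

A colouring $T$ is *irreducible* (or non-self-dual) if every continuous self-map $\theta$ of its domain has a point $p$ with $T(\theta p)=T(p)$.

A quasi-order $D$ is a *better-quasi-order* (bqo) if every locally constant $\Phi:[\omega]^\omega\to D$ satisfies $\Phi(M)\le\Phi(M^-)$ for some $M$, where $M^-=M\setminus\{\min M\}$. Well-orders are bqo. Every bqo is a well-quasi-order (wqo), so it is well-founded; see [P].

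**Theorem 2.3.** *(a)* [EMS, Theorem 3.2] *The colourings form a bqo.*

*(b)* ([Bl]; [KM, Proposition 2.6]) *Every colouring is equivalent to a join of irreducible colourings.*

The cited results concern colourings of $\mathcal N$. They transfer to other spaces by retractions, the empty colouring being the empty join.

**Lemma 2.4.** *Let $T$ be irreducible.*

*(a) If $h\not\le g$, then some $h'\le h$ has the same domain as $g$ and differs from $g$ at every point.*

*(b) If $h\le T$ has the same domain as $g$ and differs from $g$ at every point, then $T\not\le g$.*

*(c) If $T\le\bigsqcup_i g_i$, then $T\le g_i$ for some $i$.*

*Proof.* Part (a) follows from (D). For (b), if $h=T\circ\psi$ and $T=g\circ\varphi$, then $T(\psi\varphi p)\ne T(p)$ for all $p$, which is impossible. For (c), suppose $T\not\le g_i$ for all $i$. Apply (a) to each $g_i$, and then apply (b) to the join. ∎

For classes $\mathcal T,\mathcal U$ we define the following classes. The first is Wadge's expansion, and the second is the concatenation used in [KM].

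* $h\in E_\xi(\mathcal T)$ if $h$ belongs to $\mathcal T$ in some $\xi$-refinement of its domain.
* $h\in(\mathcal U\to\mathcal T)$ if $h|F\in\mathcal U$ and $h|F^c\in\mathcal T$ for some closed $F$.
* $h\in R_\alpha(\mathcal T)$ if there is a continuous decreasing sequence $(F_\beta)_{\beta\le\alpha}$ of closed sets, from the domain of $h$ to $\emptyset$, with $h|(F_\beta\setminus F_{\beta+1})\in\mathcal T$ for all $\beta<\alpha$.
* For a fixed limit ordinal $\lambda$, let $L_0(\mathcal T)=\mathcal T$. For $\alpha>0$, let $L_\alpha(\mathcal T)$ consist of the joins of members of the classes $E_\xi(L_\beta(\mathcal T))$ with $\xi<\lambda$ and $\beta<\alpha$.

These are classes, since witnesses can be pulled back along continuous maps and glued over clopen partitions. They increase with the given classes and with the ordinal index. We have $R_2(\mathcal T)=(\mathcal T\to\mathcal T)$, and for $\alpha\ge1$ and finite $m$,
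$$
R_{\alpha\cdot m}(\mathcal T)=R_m(R_\alpha(\mathcal T)),\quad
R_{\alpha+1}(\mathcal T)\subseteq R_2(R_\alpha(\mathcal T)),\quad
E_{\xi+1}(\mathcal T)\subseteq E_\xi(E_1(\mathcal T)). \tag{2.1}
$$
The first two relations follow by splitting or concatenating sequences of closed sets. The third holds because countably many $\boldsymbol\Sigma^0_{1+\xi+1}$ sets become $F_\sigma$ in a suitable $\xi$-refinement.

For limit $\alpha$, each member of $R_\alpha(\mathcal T)$ is a join of members of the classes $R_\beta(\mathcal T)$, $\beta<\alpha$. Also, a clopen partition of a closed set extends to the whole space by a retraction. This gives the following observation.

**(S)** If $u$ is equivalent to a nonempty join $\bigsqcup_i u_i$, then every member of $[u]\to\mathcal T$ is a join of members of the classes $[u_i]\to\mathcal T$.

**Lemma 2.5.** *Let $T,T'$ be irreducible.*

*(a) Let $\Theta$ be one of $E_\xi,R_\alpha,L_\alpha$. If $\Theta([T])\not\subseteq[g]$, then $g\in\Theta([k])$ for some $k\le g$ with $T\not\le k$.*

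*(b) If $([T]\to[T'])\not\subseteq[g]$, then $T\not\le g|F$ and $T'\not\le g|F^c$ for some closed $F$.*

*Proof.* (a) By Lemma 2.4(a), some $h\in\Theta([T])$ differs from $g$ everywhere. Unfolding the definition of $\Theta$ gives a countable partition of the domain into sets $X_i$, each with a zero-dimensional Polish topology containing its relative topology, such that:

* $h|X_i\le T$ for all $i$;
* any colouring whose restrictions to the $X_i$ belong to a class $\mathcal T$ belongs to $\Theta(\mathcal T)$.

Take $k=\bigsqcup_i g|X_i$ and use Lemma 2.4(b),(c). The proof of (b) is the same, with the partition $\{F,F^c\}$. ∎

The following is a form of jump inversion (compare [KM]). As in [EKV], we minimize over topologies.

**Lemma 2.6.** *For every colouring $g$ and every $\xi$, there is a $\xi$-refinement $\tau'$ such that $k=(g,\tau')$ satisfies $E_\xi([T])\subseteq[g]$ for all irreducible $T\le k$. Moreover, $k\le g$ and $g\in E_\xi([k])$.*

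*Proof.* Choose $\tau'$ so that $k$ is minimal. Suppose $T\le k$ is irreducible and $E_\xi([T])\not\subseteq[g]$. Then some $h\in E_\xi([T])$ differs from $g$ everywhere. Take a $\xi$-refinement $\tau''\supseteq\tau'$ of the original topology in which $h\le T$. Then $(g,\tau'')\le k$ and $T\not\le(g,\tau'')$, contradicting minimality. The last assertions are immediate. ∎

### 2.3. Families

Order $\omega^\omega$ coordinatewise. A *family* in a quasi-order $D$ is a map $G:\omega^\omega\to D$ that depends only on the first $r$ coordinates for some finite $r$. We then say that $G$ has *depth* $r$. The family is *monotone* if it preserves order.

A map $\sigma:\omega^\omega\to\omega^\omega$ is *causal* if $(\sigma x)_i$ depends only on $x_0,\dots,x_i$. It is *strictly causal* if $(\sigma x)_i$ depends only on $x_0,\dots,x_{i-1}$. The same terms apply to maps of two sequences, read simultaneously. Taking finite maxima shows that every such map is majorized by a monotone map of the same kind.

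If $\pi$ is strictly causal, the first $r$ coordinates of $\pi^r x$ do not depend on $x$, so $\pi$ has a unique fixed point. The determinacy of games of finite length gives the following.

**(F)** If a relation $R(x,y)$ depends on finitely many coordinates, then either $R(x,\sigma x)$ holds for all $x$ with some causal $\sigma$, or $R(\pi y,y)$ fails for all $y$ with some strictly causal $\pi$. Here $x$ may also be a pair of sequences.

For families, write $G\le H$ if there is a causal $\sigma$ with $G(x)\le H(\sigma x)$ for all $x$. Then $G\not\le H$ if and only if some strictly causal $\pi$ satisfies $G(\pi y)\not\le H(y)$ for all $y$. One direction is (F), and the other follows by considering the fixed point of $\pi\sigma$.

Families are a way of writing iterated power sets, and part (a) below is Nash-Williams' argument for these (see [P]).

**Lemma 2.7.** *Let $D$ be a bqo.*

*(a) The families in $D$ form a wqo.*

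*(b) For every family $A$ of depth $r$ there are monotone families $B_1,\dots,B_m\le A$ of depth $r$, whose values are values of $A$, and a causal $\sigma$, such that each $x$ satisfies $A(x)\le B_l(\sigma x)$ for some $l$.*

*Proof.* (a) Suppose $G_i\not\le G_j$ for all $i<j$, with strictly causal witnesses $\pi_{ij}$. For $M=\{i_0<i_1<\cdots\}$, the equation $p(M)=\pi_{i_0i_1}(p(M^-))$ defines $p(M)$ by recursion on coordinates. Coordinate $s$ depends only on $i_0,\dots,i_{s+1}$. So $\Phi(M)=G_{i_0}(p(M))$ is locally constant, and $\Phi(M)\not\le\Phi(M^-)$ for all $M$. This is a contradiction.

(b) We use induction on $r$, the case $r=0$ being trivial. For each $n$, apply the induction hypothesis to $x\mapsto A(n^\frown x)$, obtaining a finite set $\mathcal B_n$ of families. The countable wqo $\bigcup_n\mathcal B_n$ is, like every wqo, a finite union of directed subsets. Choose cofinal increasing sequences $(C_{l,k})_k$, $l\le m$, in these subsets.

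By successively composing the $C_{l,k}$ with monotone causal maps above the identity, we replace them with equivalent monotone families satisfying $C_{l,k}(x)\le C_{l,k+1}(x)$ for all $x$. Put $B_l(k^\frown x)=C_{l,k}(x)$.

Each $C_{l,k}$ lies below some section of $A$, so $B_l\le A$. To define $\sigma$, answer a first coordinate $n$ by a $k$ such that every member of $\mathcal B_n$ is below some $C_{l,k}$. On the remaining coordinates, use the maximum of the finitely many resulting causal maps. ∎

## 3. The continuous quadrature of Borel functions

**Theorem 3.1.** *Let $X$ be a Polish space, $f\in B(X)$ and $\varepsilon>0$. There is an $n$ such that, for every zero-dimensional Polish space $Z$ and every kernel $\mu$ from $Z$ to $X$, there are continuous $\varphi_1,\dots,\varphi_n:Z\to X$ with*
$$
\Big\|\mu f-\frac1n\sum_{i=1}^n f\circ\varphi_i\Big\|\le\varepsilon .
$$

**Remark 3.2.** The proof handles finitely many functions with the same maps $\varphi_i$. Thus every kernel from $Z$ to $X$ is in the closed convex hull of the composition operators, for the strong operator topology on operators $B(X)\to B(Z)$. Some assumption on $Z$ is necessary, as $Z=[0,1]$ and $X=\{0,1\}$ show.

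We measure the distance between probability measures on $Q$ by $\max_{S\subseteq Q}|a(S)-b(S)|$.

**Definition 3.3.** Let $h$ be a colouring of $X$ and let $\mathcal T$ be a class. We write $h\rightsquigarrow_{n,\varepsilon}\mathcal T$ if, for every kernel $\mu$ from a space $Z$ to $X$, there are colourings $t_1,\dots,t_n\in\mathcal T$ of $Z$ such that $h_*\mu_z$ is within $\varepsilon$ of $\frac1n\sum_i\delta_{t_i(z)}$ for every $z$.

A monotone family $G$ of colourings is *good* if for every $\varepsilon>0$ there are $n$ and a causal $\sigma$ such that
$$
G(x)\rightsquigarrow_{n,\varepsilon}[G(\sigma x)]\qquad\text{for all }x.
$$

The relation $h\rightsquigarrow_{n,\varepsilon}\mathcal T$ is preserved when $h$ decreases, when $\mathcal T$ increases, and when $n$ is replaced by a multiple. It suffices to find the $t_i$ locally on $Z$. Goodness is invariant under equivalence of families.

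We will show that every monotone family is good. First we study how approximation behaves under the operations of Section 2.2.

**Lemma 3.4.** *(a) If $h_0\sqcup\dots\sqcup h_j\rightsquigarrow_{n,\varepsilon}\mathcal T$ for all $j$, then $\bigsqcup_i h_i\rightsquigarrow_{n,\varepsilon+\delta}\mathcal T$ for every $\delta>0$.*

*(b) If $h_l\rightsquigarrow_{n,\varepsilon}\mathcal T$ for $1\le l\le m$, then $\bigsqcup_l h_l\rightsquigarrow_{nN,\varepsilon+m/N}\mathcal T$ for every $N\ge1$.*

*Proof.* Let $X_i$ be the domain of $h_i$.

(a) Locally on $Z$, a fixed finite union of the $X_i$ has $\mu_z$-measure greater than $1-\delta$. Condition $\mu_z$ on this clopen set.

(b) Given $z_0$, round the numbers $N\mu_{z_0}(X_l)$ up or down to integers $a_l$ with sum $N$. Near $z_0$ we have $|a_l/N-\mu_z(X_l)|<1/N$, and $\mu_z(X_l)>0$ whenever $a_l>0$. Use $a_l$ copies of the $n$ colourings for the kernel $\mu_z(\,\cdot\mid X_l)$. ∎

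**Lemma 3.5.** *Suppose $k\rightsquigarrow_{n,\varepsilon}\mathcal T$, and let $\delta>0$.*

*(a) If $h\in E_\xi([k])$, then $h\rightsquigarrow_{n,\varepsilon}E_\xi(\mathcal T)$.*

*(b) If $h\in L_\alpha([k])$, then $h\rightsquigarrow_{n,\varepsilon+\delta}L_\alpha(\mathcal T)$.*

*(c) If $h\in R_\alpha([k])$, then $h\rightsquigarrow_{n,\varepsilon+\delta}R_m(R_\alpha(\mathcal T))$, where $m=\lceil4/\delta\rceil$.*

*Proof.* Let $X$ be the domain of $h$, which we may assume nonempty.

(a) Let $\tau'$ witness $h\in E_\xi([k])$. A kernel to $X$ is $\boldsymbol\Sigma^0_{1+\xi}$-measurable as a map into $P(X,\tau')$. Hence it is continuous in some $\xi$-refinement of $Z$. Apply the hypothesis in that refinement.

(b) We use induction on $\alpha$, for all $\delta$ at once. For $\alpha>0$, the colouring $h$ is a join whose finite subjoins each belong to some $E_\xi(L_\beta([k]))$ with $\xi<\lambda$ and $\beta<\alpha$. Apply the induction hypothesis with $\delta/2$, then part (a), and then Lemma 3.4(a) with $\delta/2$.

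(c) We average the rank, much as in computations of the Szlenk index of $C(K)$ (cf. [HL]). We prove two statements by induction on $\gamma$, for all $\delta>0$ and all integers $s\ge1$.

* (i$_\gamma$) If $h\in R_{\omega^\gamma}([k])$, then $h\rightsquigarrow_{n,\varepsilon+\delta}R_{\omega^\gamma}(\mathcal T)$.
* (ii$_\gamma$) If $h\in R_{\omega^\gamma\cdot s}([k])$, then $h\rightsquigarrow_{n,\varepsilon+\delta}R_{\omega^\gamma\cdot t}(\mathcal T)$, where $t=\lceil2s/\delta\rceil$.

Statement (i$_0$) is the hypothesis. For $\gamma>0$, each member of $R_{\omega^\gamma}([k])$ is a join whose finite subjoins lie in classes $R_{\omega^{\gamma'}\cdot s}([k])$ with $\gamma'<\gamma$. So (i$_\gamma$) follows from the statements (ii$_{\gamma'}$) and Lemma 3.4(a).

To prove (ii$_\gamma$), let $(F_\beta)$ be a witnessing sequence and put
$$
N(p)=\max\{j:p\in F_{\omega^\gamma\cdot j}\}.
$$
This function is upper semicontinuous, with values in $\{0,\dots,s-1\}$. Thus the sets $Z_i=\{z:\int N\,d\mu_z\ge i\delta/2\}$ are closed, with $Z_0=Z$ and $Z_t=\emptyset$.

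Fix $z_0\in Z_i\setminus Z_{i+1}$. The function $N$ is a decreasing limit of continuous functions into $\{0,\dots,s-1\}$. Choose one of these, $N'$, with $\int N'\,d\mu_{z_0}<(i+1)\delta/2$. For $z\in Z_i$ near $z_0$ we get
$$
\mu_z(N'\ne N)\le\int(N'-N)\,d\mu_z<\delta/2 .
$$
Define $h'$ on each clopen set $\{N'=j\}$ by composing $h$ with a retraction onto
$$
\{N'=j\}\cap F_{\omega^\gamma\cdot j}=\{N'=N=j\}.
$$
If this closed set is empty, let $h'$ be constant on $\{N'=j\}$, with a value taken by $k$. Then $h'\in R_{\omega^\gamma}([k])$, and $h'=h$ on $\{N'=N\}$.

Applying (i$_\gamma$) to $h'$ with $\delta/2$ gives the required approximation near $z_0$ in $Z_i\setminus Z_{i+1}$, by colourings in $R_{\omega^\gamma}(\mathcal T)$. These glue to colourings in $R_t(R_{\omega^\gamma}(\mathcal T))$, which proves (ii$_\gamma$).

Finally, choose $\gamma$ and $s\ge1$ with $\omega^\gamma\cdot s\le\alpha\le\omega^\gamma\cdot 2s$. Apply (ii$_\gamma$) with $2s$ in place of $s$, and note that $\omega^\gamma\cdot\lceil4s/\delta\rceil\le\alpha\cdot m$. ∎

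**Lemma 3.6.** *Suppose $u\rightsquigarrow_{n,\varepsilon}\mathcal U$ and $k\rightsquigarrow_{n,\varepsilon}\mathcal T$. Put $\mathcal W_0=\mathcal T$ and $\mathcal W_{j+1}=(\mathcal U\to\mathcal W_j)$. If $h\in([u]\to[k])$ and $m\ge1$, then*
$$
h\rightsquigarrow_{nm,\,\varepsilon+1/m}\mathcal W_m .
$$

*Proof.* We use $m$ groups of $n$ colourings. One more group passes to $\mathcal T$ each time a further mass $1/m$ has left the witnessing closed set $F$.

We may assume $F\ne\emptyset$. Write $F^c$ as a disjoint union of clopen sets $V_i$. Put $O_0=Z$ and $O_j=\{z:\mu_z(F^c)>j/m\}$ for $1\le j\le m$. These open sets decrease, and $O_m=\emptyset$.

Let $c_i(z)=\mu_z(\bigcup_{l<i}V_l)$, and let $w_{ij}(z)$ be the length of
$$
[c_i(z),c_{i+1}(z)]\cap[(j-1)/m,\,j/m].
$$
For $j\ge1$ and $z\in O_j$, define
$$
\nu^j_z=\sum_i w_{ij}(z)\,\mu_z(\,\cdot\mid V_i),
$$
where terms with $\mu_z(V_i)=0$ are zero. The sum is locally finite on $O_j$. Each term is continuous, since $w_{ij}(z)\le\mu_z(V_i)$. So $m\nu^j$ is a kernel from $O_j$ to $F^c$. The hypothesis on $k$ gives approximating colourings $t^j_1,\dots,t^j_n\in\mathcal T$ of $O_j$.

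For $0\le l<m$ and $z\in O_l\setminus O_{l+1}$, the measure $\mu_z-\sum_{1\le j\le l}\nu^j_z$ is positive and depends continuously on $z$. Its mass is $1-l/m$, of which at most $1/m$ lies outside $F$. Normalize it and push it to $F$ by a retraction. The hypothesis on $u$ gives approximating colourings $s^l_1,\dots,s^l_n\in\mathcal U$ of $O_l\setminus O_{l+1}$.

For $1\le j\le m$ and $1\le i\le n$, take the colouring equal to $t^j_i$ on $O_j$, and to $s^l_i$ on $O_l\setminus O_{l+1}$ for each $l<j$. It belongs to $\mathcal W_j\subseteq\mathcal W_m$. At a point of $O_l\setminus O_{l+1}$, the first $l$ groups approximate the measures $\nu^j_z$, and the other $m-l$ groups approximate the remainder. The retraction adds an error of at most $1/m$. ∎

**Proposition 3.7.** *Every monotone family of colourings is good.*

*Proof.* Suppose not. By Lemma 2.7(a), there is a minimal monotone family $G$ that is not good.

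**Claim 1.** *We may assume that every $G(x)$ is irreducible.*

*Proof.* Some $G(x^0)$ is nonempty. Replacing $G(x)$ by $G(\max(x,x^0))$ gives an equivalent family with no empty values. Let $r$ be its depth. Write $G(x)\equiv\bigsqcup_{i\in\omega}T_{x|r,i}$ with irreducible terms, and put $A(x)=T_{x|r,x_r}$. Then $A\le G$. Take $B_1,\dots,B_m$ and $\sigma$ from Lemma 2.7(b).

Suppose all the $B_l$ are good, and let $\varepsilon>0$. Since $B_l\le G$ and $G$ is monotone, there are a common $n$ and a common causal $\rho$ with
$$
B_l(w)\rightsquigarrow_{n,\varepsilon}[G(\rho w)]\qquad\text{for all }l\text{ and }w.
$$
For fixed $x$, every finite join of the $T_{x|r,i}$ is below $\bigsqcup_lB_l(w)$ for some $w$ with $w|r=(\sigma x)|r$. For every such $w$ we have $G(\rho w)=G(\rho\sigma x)$. Lemma 3.4, with $N=\lceil m/\varepsilon\rceil$, now gives
$$
G(x)\rightsquigarrow_{nN,3\varepsilon}[G(\rho\sigma x)].
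$$
So $G$ would be good.

Therefore some $B_l$ is not good. By minimality it is equivalent to $G$, and we replace $G$ by it. ∎

For a family $H$, let $H^*(y)$ be the join of the finitely many colourings $H(y')$ with $y'\le y$. The family $H^*$ is monotone.

**Claim 2.** *Suppose $\pi$ is strictly causal, and $H(y)\le G(y)$ and $G(\pi y)\not\le H(y)$ for all $y$. Then $H^*(y)\le G(y)$ for all $y$, and $H^*$ is good.*

*Proof.* The inequality follows from the monotonicity of $G$. We may take $\pi$ monotone. Then $G(\pi y)\not\le H(y')$ whenever $y'\le y$, so $G(\pi y)\not\le H^*(y)$ by Lemma 2.4(c). Thus $H^*<G$, and minimality applies. ∎

Call an operator $\Theta$ on classes *absorbed* if there is a causal $\sigma$ with $\Theta([G(x)])\subseteq[G(\sigma x)]$ for all $x$. A composition of absorbed increasing operators is absorbed.

**Claim 3.** *The operator $R_m$ is absorbed for every finite $m$.*

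*Proof.* By (2.1) it is enough to treat $R_2$. Suppose that $R_2$ is not absorbed.

Consider choices of closed sets $F(y)\subseteq\operatorname{dom}G(y)$ that depend on finitely many coordinates of $y$. Put
$$
U(y)=G(y)|F(y),\qquad K(y)=G(y)|F(y)^c.
$$
Call the choice *admissible* if some strictly causal $\pi$ satisfies $G(\pi y)\not\le U(y)$ and $G(\pi y)\not\le K(y)$ for all $y$. Admissible choices exist by (F) and Lemma 2.5(b). Fix one for which $U$ is minimal, with witness $\pi$.

We show that there is a causal $\sigma$ with
$$
([U(w)]\to[G(x)])\subseteq[G(\sigma(x,w))]\qquad\text{for all }x,w. \tag{3.1}
$$
When $U(w)$ is empty, this holds as soon as $\sigma(x,w)\ge x$. So it suffices to obtain it for nonempty $U(w)$. If that is impossible, (F) gives strictly causal $\pi',\pi''$ such that, for every $y$, the colouring $U(\pi'y)$ is nonempty and
$$
([U(\pi'y)]\to[G(\pi''y)])\not\subseteq[G(y)].
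$$
By (S), the same holds with some irreducible $T\le U(\pi'y)$ in place of $U(\pi'y)$. Lemma 2.5(b) then gives closed sets $F'(y)$, depending on finitely many coordinates, with
$$
U(\pi'y)\not\le G(y)|F'(y),\qquad G(\pi''y)\not\le G(y)|F'(y)^c.
$$
The complement of $F(y)\cap F'(y)$ is the union of the open sets $F(y)^c$ and $F'(y)^c$. By Lemma 2.4(c), the choice $F(y)\cap F'(y)$ is therefore admissible, with witness $\max(\pi,\pi'')$. Its family $U'$ satisfies $U'(y)\le U(y)$ and $U(\pi'y)\not\le U'(y)$. So $U'<U$, a contradiction. This proves (3.1).

Take $\sigma$ monotone. By (S), the inclusion (3.1) then holds with $U^*$ in place of $U$. Given $\varepsilon>0$, Claim 2 provides $n$ and a causal $\rho$ with
$$
U(y)\rightsquigarrow_{n,\varepsilon}[U^*(\rho y)],\qquad K(y)\rightsquigarrow_{n,\varepsilon}[G(\rho y)].
$$
Put $y^0=\rho y$ and $y^{j+1}=\sigma(y^j,\rho y)$. Lemma 3.6 and (3.1) give
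$$
G(y)\rightsquigarrow_{nm,\,\varepsilon+1/m}[G(y^m)].
$$
For each $m$, the map $y\mapsto y^m$ is causal. Hence $G$ is good, a contradiction. ∎

**Claim 4.** *Let $(\Theta_\alpha)_{\alpha<\omega_1}$ be one of the sequences $(E_\alpha)$, $(R_\alpha)$, $(L_\alpha)$. Either all the $\Theta_\alpha$ are absorbed with a common causal map, or there is a $\kappa$ such that $\Theta_\kappa$ is not absorbed, while all $\Theta_\beta$ with $\beta<\kappa$ are absorbed with a common causal map.*

*Proof.* Call a family $a$ of ordinals *absorbed* if some causal $\sigma$ satisfies
$$
\Theta_{a(w)}([G(x)])\subseteq[G(\sigma(x,w))]\qquad\text{for all }x,w.
$$
This property passes downwards in the order on families. For constant families it agrees with the earlier notion.

Suppose the first alternative fails. By (F), there is a strictly causal $\pi$ such that, for each $y$, we have $\Theta_\alpha([G(\pi y)])\not\subseteq[G(y)]$ for some $\alpha$. Only countably many pairs of colourings occur here, so a single $\alpha$ works for all $y$. This constant is not absorbed.

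Let $a$ be a minimal family of ordinals that is not absorbed. By (F), there are strictly causal $\pi,\pi'$ such that $b=a\circ\pi'$ satisfies
$$
\Theta_{b(y)}([G(\pi y)])\not\subseteq[G(y)]\qquad\text{for all }y.
$$
Lemma 2.5(a) gives a family $H$ as in Claim 2, with $G(y)\in\Theta_{b(y)}([H(y)])$. Given $\varepsilon>0$, take $n$ and a causal $\rho$ with $H(y)\rightsquigarrow_{n,\varepsilon}[G(\rho y)]$. Lemma 3.5 gives
$$
G(y)\rightsquigarrow_{n,2\varepsilon}R_m\big(\Theta_{b(y)}([G(\rho y)])\big),\qquad m=\lceil4/\varepsilon\rceil .
$$
If $b$ were absorbed, this and Claim 3 would make $G$ good. So $b$ is not absorbed.

Since $b\le a$, minimality gives $a\le b$. Thus $a(w)\le a(\pi''w)$ for all $w$, with some strictly causal $\pi''$. Iterating shows that $a$ attains a maximum $\kappa$ at the fixed point of $\pi''$. So $a$ is equivalent to the constant $\kappa$. Hence $\Theta_\kappa$ is not absorbed, while every family with values below $\kappa$ is absorbed.

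We have $\kappa>0$, since $\Theta_0$ is absorbed. Enumerate $\kappa$ as $(\beta_i)_{i\in\omega}$, allowing repetitions, and let $r$ be the depth of $G$. The family $w\mapsto\beta_{w_r}$ is absorbed with some $\sigma$. The first $r$ coordinates of $\sigma(x,w)$ do not depend on $w_r$. Therefore $x\mapsto\sigma(x,0)$ works for all $\beta<\kappa$. ∎

We now apply Claim 4 to each of the three sequences.

*The sequence $(R_\alpha)$.* Suppose the second alternative holds, with common map $\sigma$. Whether $\kappa$ is a successor or a limit, we have $R_\kappa([G(x)])\subseteq R_2([G(\sigma x)])$. By Claim 3, $R_\kappa$ is absorbed, a contradiction. So all $R_\alpha$ are absorbed with a common map.

*The sequence $(E_\alpha)$.* Some $G(x)$ takes two values, since otherwise $G$ is trivially good. The classes $E_\alpha([G(x)])$ together contain every Borel colouring of $\mathcal N$ with these two values. They cannot all lie below one Borel colouring, so the second alternative holds. Call its ordinal $\lambda$. By (2.1), $\lambda$ is either $1$ or a limit.

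*The sequence $(L_\alpha)$, when $\lambda$ is a limit.* Define it using this $\lambda$, and let $\sigma'$ absorb all $E_\xi$ with $\xi<\lambda$. In the second alternative, with common map $\sigma$, the definition of $L_\kappa$ would give $L_\kappa([G(x)])\subseteq[G(\sigma'\sigma x)]$. So all $L_\alpha$ are absorbed with a common map.

Consequently there is a causal $\sigma$ with the following property.

**(∗)** If a colouring $t$ agrees with a member of $[G(x)]$ on each piece of a countable $\boldsymbol\Delta^0_{1+\lambda}$ partition, then $t\le G(\sigma x)$.

Indeed, for $\lambda=1$, Lemma 2.2(a) puts $t$ in some $R_\alpha([G(x)])$. For limit $\lambda$, use induction on the tree in Lemma 2.2(b). It shows that for each cell $C\in\mathcal P_n$, the colouring $t|C$ with the topology $\tau_n$ is in some $L_\alpha([G(x)])$.

Since $E_\lambda$ is not absorbed, there is a strictly causal $\pi$ with $E_\lambda([G(\pi y)])\not\subseteq[G(y)]$ for all $y$. Let $H(y)$ be the colouring given by Lemma 2.6 for $G(y)$ and $\lambda$. Then $G(\pi y)\not\le H(y)$, so $H^*$ is good by Claim 2. Given $\varepsilon>0$, Lemma 3.5(a) therefore provides $n$ and a causal $\rho$ with
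$$
G(y)\rightsquigarrow_{n,\varepsilon}E_\lambda([H^*(\rho y)]).
$$

Every irreducible $T\le H^*(x)$ satisfies $E_\lambda([T])\subseteq[G(x)]$, by Lemmas 2.4(c) and 2.6. Let $t\in E_\lambda([H^*(x)])$. In a $\lambda$-refinement, $t$ is a join of pieces, each below such a $T$. Extend each piece to the whole domain by a constant value of its $T$. The extension lies in $E_\lambda([T])\subseteq[G(x)]$, so (∗) applies to $t$.

We conclude that $G(y)\rightsquigarrow_{n,\varepsilon}[G(\sigma\rho y)]$ for all $y$. Thus $G$ is good, and this contradiction proves the proposition. ∎

*Proof of Theorem 3.1.* We may assume $X\ne\emptyset$. Take $\Lambda$ and $\nu$ from Lemma 2.1. Choose a finite set $Q$, a colouring $g:\mathcal N\to Q$ and $v:Q\to\mathbb R$ with $\|f\circ\Lambda-v\circ g\|\le\varepsilon$ and $|v|\le\|f\|$. Proposition 3.7, applied to the constant family $g$, gives an $n$ with $g\rightsquigarrow_{n,\varepsilon}[g]$.

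Given $\mu$, apply this to the kernel $z\mapsto\int\nu_x\,d\mu_z(x)$. The approximating colourings have the form $g\circ\psi_i$ with $\psi_i$ continuous. The maps $\varphi_i=\Lambda\circ\psi_i$ give an error of at most $(2+2\|f\|)\varepsilon$, which suffices. ∎

## 4. The invariant classes of bounded Borel functions

A *Boolean pointclass* is an algebra $\mathcal C$ of Borel subsets of $\mathcal N$ that is closed under continuous preimages. By Wadge's lemma and Theorem 2.3(a), the Boolean pointclasses are well-ordered by inclusion.

For a Polish space $X$, let $B_{\mathcal C}(X)$ consist of the $f\in B(X)$ such that, for every continuous $\varphi:\mathcal N\to X$, the function $f\circ\varphi$ is a uniform limit of $\mathcal C$-measurable step functions. This is a closed algebra. As usual, a bounded function $f$ on $\mathcal N$ is such a limit if and only if $\{f\le p\}$ and $\{f\ge q\}$ are separated by a member of $\mathcal C$ whenever $p<q$.

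**Theorem 4.1.** *Let $X$ be a Polish space and let $W$ be a nonzero closed linear subspace of $B(X)$. The following are equivalent.*

*(1) $\mu f\in W$ for every $f\in W$ and every kernel $\mu$ from $X$ to $X$.*

*(2) $W=B_{\mathcal C}(X)$ for a Boolean pointclass $\mathcal C$.*

*If $X$ is zero-dimensional, they are also equivalent to:*

*(3) $f\circ\varphi\in W$ for every $f\in W$ and every continuous $\varphi:X\to X$.*

*In particular, these subspaces are algebras and are well-ordered by inclusion.*

Besides Theorem 3.1, the proof needs the following lemma.

**Lemma 4.2.** *Every nonzero closed linear subspace $V\subseteq B(\mathcal N)$ that is invariant under continuous substitutions equals $B_{\mathcal C}(\mathcal N)$ for some Boolean pointclass $\mathcal C$.*

*Proof.* The space $V$ contains the constants. Let $\mathcal C$ be the union of the chain of Boolean pointclasses whose characteristic functions lie in $V$. Then $B_{\mathcal C}(\mathcal N)\subseteq V$. Suppose that some $f\in V$ has level sets $\{f\le p\}$ and $\{f\ge q\}$, with $p<q$, that are not separated by $\mathcal C$.

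We will find a collection $\mathcal S\supsetneq\mathcal C$, closed under finite intersections and continuous preimages, whose characteristic functions lie in $V$. Their linear span is then a unital algebra. It contains the characteristic functions of the Boolean pointclass generated by $\mathcal S$, contradicting the choice of $\mathcal C$.

Fix $\delta>0$. Choose a finite-valued colouring $g$ of $\mathcal N$ such that both level sets are unions of colour classes, and $f$ varies by at most $\delta$ on each colour class. Let $v_i$ be a value of $f$ on the class of colour $i$. Since $\mathcal C$ is an algebra, there are colours $i,j$ with $v_i-v_j\ge q-p$ such that
$$
A=\{g=i\}\quad\text{and}\quad A'=\{g=j\}
$$
are not separated by $\mathcal C$.

*Case 1: $\mathcal C$ is not closed under gluing along countable clopen partitions.* Let $\mathcal S$ consist of the sets obtained from $\mathcal C$ by such gluing.

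For $C\in\mathcal C$, (D) gives a continuous $\varphi$ mapping $C$ into $A$ and $C^c$ into $A'$. Indeed, in the other alternative $\theta^{-1}(C)$ would separate $A'$ from $A$. By gluing, such a $\varphi$ exists for every $C\in\mathcal S$. Then $(f\circ\varphi-v_j)/(v_i-v_j)$ is within $\delta/(q-p)$ of $\chi_C$. Since $\delta$ is arbitrary, $\chi_C\in V$.

*Case 2: $\mathcal C$ is closed under this gluing.* Let $\mathcal S_\xi$ consist of the sets $\bigcup_n(O_n\cap C_n)$, where $C_n\in\mathcal C$ and the $O_n$ are disjoint $\boldsymbol\Sigma^0_{1+\xi}$ sets. Since $\mathcal C$ does not contain every Borel set, there is a least $\eta$ with $\mathcal S_\eta\not\subseteq\mathcal C$. Put $\mathcal S=\mathcal S_\eta$. It contains $\mathcal C$ and is closed under finite intersections and continuous preimages.

**Claim.** *If $(Z_n)$ is a partition of $\mathcal N$ into $\boldsymbol\Delta^0_{1+\eta}$ sets and $C_n\in\mathcal C$, then $D=\bigcup_n(Z_n\cap C_n)\in\mathcal C$.*

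*Proof.* For $\eta=0$ this is the assumption of Case 2. For limit $\eta$, induction on the tree of Lemma 2.2(b) shows that the intersection of $D$ with each cell lies in $\mathcal C$. Each step uses $\mathcal S_\xi\subseteq\mathcal C$ for some $\xi<\eta$.

Let $\eta=\xi+1$. Take a $\xi$-refinement in which the $Z_n$ are $F_\sigma$, and apply Lemma 2.2(a) in it. All the sets $F_\beta$ belong to $\mathcal C$. We show by induction that $D\setminus F_\beta\in\mathcal C$. Locally on $F_{\beta+1}^c$, the set $D$ agrees with a set of the form $(D\setminus F_\beta)\cup(F_\beta\cap C_n)$. For limit $\beta$, it agrees locally on $F_\beta^c$ with some $D\setminus F_\gamma$, $\gamma<\beta$. In either case, a disjoint open cover in the refinement puts the required set in $\mathcal S_\xi\subseteq\mathcal C$. ∎

Let $\tau'$ be the $\eta$-refinement given by Lemma 2.6 for $g$. By the Claim, there is a point $a$ such that $\mathcal C$ does not separate $A\cap N$ from $A'\cap N$ for any $\tau'$-neighbourhood $N$ of $a$. Choose a $\tau'$-clopen neighbourhood basis $N_0\supseteq N_1\supseteq\cdots$ at $a$ such that $(g|N_0,\tau')\le T$ for some irreducible $T\le(g,\tau')$. Thus $E_\eta([T])\subseteq[g]$.

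Let $C=\bigcup_n(O_n\cap C_n)\in\mathcal S$. Apply Lemma 2.6 and Theorem 2.3(b) to the two-valued colourings $\chi_{C_n}$. We obtain an $\eta$-refinement $\tau''$ and a partition of $\bigcup_nO_n$ into $\tau''$-clopen sets $U_l$ with the following property. For each $l$ there is an irreducible $S_l$ with $(\chi_C|U_l,\tau'')\le S_l$, and every colouring of $\mathcal N$ in $E_\eta([S_l])$ is the characteristic function of a set in $\mathcal C$.

For each $l$ there is a continuous map $\varphi_l:(U_l,\tau'')\to(N_l,\tau')$ sending $U_l\cap C$ into $A$ and $U_l\setminus C$ into $A'$. Otherwise (D) gives a continuous $\theta:(N_l,\tau')\to(U_l,\tau'')$ such that $\theta^{-1}(C)$ separates $A'\cap N_l$ from $A\cap N_l$. Extending $\chi_C\circ\theta$ to $\mathcal N$ by a constant value of $S_l$ gives a member of $E_\eta([S_l])$. This yields a separating set in $\mathcal C$, contrary to the choice of $a$.

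Let $\varphi$ equal $\varphi_l$ on $U_l$, and let $\psi$ be constant on $U_l$ with a value in $A'\cap N_l$. Outside $\bigcup_lU_l$, let both maps equal $a$. Since the $U_l$ are clopen and the $N_l$ shrink to $a$, both maps are continuous from $\tau''$ to $\tau'$. Hence
$$
g\circ\varphi,\ g\circ\psi\in E_\eta([T])\subseteq[g].
$$
So $g\circ\varphi=g\circ\varphi'$ and $g\circ\psi=g\circ\psi'$ for some $\varphi',\psi'$ that are continuous in the original topology.

These two colourings equal $i$ and $j$ on $C$, and they agree outside $C$. Therefore
$$
\Big\|\frac{f\circ\varphi'-f\circ\psi'}{v_i-v_j}-\chi_C\Big\|\le\frac{2\delta}{q-p}.
$$
Since $\delta$ is arbitrary, $\chi_C\in V$. ∎

*Proof of Theorem 4.1.* (2)⇒(1). Let $f\in B_{\mathcal C}(X)$ and let $\varphi:\mathcal N\to X$ be continuous. Apply Theorem 3.1 to the kernel $z\mapsto\mu_{\varphi(z)}$. It shows that $(\mu f)\circ\varphi$ is a uniform limit of averages of functions $f\circ\varphi_i\in B_{\mathcal C}(\mathcal N)$. Thus $\mu f\in B_{\mathcal C}(X)$.

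(1)⇒(2). Let $V$ be the closed span of the functions $f\circ\varphi$ with $f\in W$ and $\varphi:\mathcal N\to X$ continuous. By Lemma 4.2, $V=B_{\mathcal C}(\mathcal N)$ for some $\mathcal C$, so $W\subseteq B_{\mathcal C}(X)$.

Take $\Lambda,\nu$ from Lemma 2.1. The function $\nu(f\circ\varphi)$ is the image of $f$ under the kernel $x\mapsto\varphi_*\nu_x$. Hence $\nu$ maps $V$ into $W$. Every $h\in B_{\mathcal C}(X)$ therefore satisfies $h=\nu(h\circ\Lambda)\in W$.

Finally, (1) implies (3) by taking Dirac kernels. For zero-dimensional $X$, (3) implies (1) by Theorem 3.1. ∎

**Remark 4.3.** Let $X$ be zero-dimensional. Of any two bounded Borel functions on $X$, one is a uniform limit of linear combinations of continuous substitutions of the other. Assign to $f$ the position, in the chain of Theorem 4.1, of the least space containing $f$. Every rank whose sublevel sets are closed linear spaces invariant under substitutions is a nondecreasing function of this rank. Moreover, those sublevel sets are automatically closed under products and under integration against kernels.

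**Corollary 4.4.** *On $2^\omega$, the closed linear spaces of bounded Baire class 1 functions that are invariant under continuous substitutions are exactly the following: $\{0\}$, the constants, the continuous functions, the classes $\mathscr B_1^\lambda$ for $1\le\lambda<\omega_1$, and the space of all bounded Baire class 1 functions.*

*Proof.* The listed spaces are closed and invariant. Conversely, let $W\neq\{0\}$ be such a space. By Theorem 4.1, $W$ consists of the bounded functions whose level sets are separated by an algebra $\mathcal A\subseteq\boldsymbol\Delta^0_2(2^\omega)$ closed under continuous preimages. If $\mathcal A$ contains only clopen sets, we obtain the constants or the continuous functions.

Otherwise we use Wadge's description of the irreducible $\boldsymbol\Delta^0_2$ sets: their Wadge classes are the difference classes $D_\eta(\boldsymbol\Sigma^0_1)$ and their duals ([W]; see [CMM]). Let $\kappa\le\omega_1$ be the set of $\eta$ with $D_\eta(\boldsymbol\Sigma^0_1)\subseteq\mathcal A$. Then $\kappa>1$. Since $\mathcal A$ is an algebra, $\eta<\kappa$ implies $\eta\cdot2<\kappa$. Hence $\kappa=\omega^\lambda$ with $1\le\lambda\le\omega_1$.

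By compactness, every set in $\mathcal A$ is equivalent to a finite join of irreducible sets. Thus $\mathcal A=\bigcup_{\eta<\kappa}D_\eta(\boldsymbol\Sigma^0_1)$. For $\lambda=\omega_1$ this gives all bounded Baire class 1 functions. For countable $\lambda$ it gives $\mathscr B_1^\lambda$ as defined in [Ki], since on a compact space a decreasing sequence of closed sets with empty intersection is eventually empty. ∎

**Remark 4.5.** The classes $\mathscr B_\xi^\lambda$ on $2^\omega$ all occur in the chain of Theorem 4.1, but the analogue of Corollary 4.4 fails in Baire class 2. The algebra generated by the $F_\sigma$ sets gives an invariant space strictly between the bounded Baire class 1 functions and $\mathscr B_2^1$. To see that it is smaller than $\mathscr B_2^1$, place finite differences of $G_\delta$ sets, of unbounded minimal lengths, in disjoint clopen sets and take their union.
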